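\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\renewcommand*{\arraystretch}{1.2}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\lb}[1]{\textup{\texttt{#1}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
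\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Torsion of rational elliptic curves in arbitrary degree]{On the torsion of rational elliptic curves\\ over number fields of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $d\ge1$ we determine the groups that occur as $E(K)_{\tors}$, with $[K:\Q]=d$, for elliptic curves $E/\Q$ with infinitely many different $j$-invariants. The answer is unconditional. It is a divisibility criterion given by two finite tables, the second of which involves the quadratic twists of nine curves of genus one. These twists cannot be avoided, since the problem contains the congruent number problem for primes.
\end{abstract}

\maketitle

Let $E$ be an elliptic curve over a number field $K$. By the Mordell--Weil theorem the group $E(K)_{\tors}$ is finite. Writing $\cC_n=\Z/n\Z$, it has the form $\cC_m\times\cC_n$ with $m\mid n$. The following sets record which of these groups appear in a fixed degree $d$.
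\begin{itemize}
\item $\Phi(d)$ consists of the groups $E(K)_{\tors}$, up to isomorphism, with $[K:\Q]=d$. It is finite by Merel's theorem \cite{Merel}.
\item $\Phi_\Q(d)\subseteq\Phi(d)$ consists of those for which $E$ can be taken over $\Q$.
\item $\Phi^\infty(d)\subseteq\Phi(d)$ and $\Phi^\infty_\Q(d)\subseteq\Phi_\Q(d)$ consist of the groups for which the curves in question have infinitely many different $j$-invariants.
\end{itemize}
Beginning with Mazur's theorem \cite{Mazur}, the sets $\Phi(d)$ have been determined for $d\le6$, most recently in \cite{DN,N5,N6}. The sets $\Phi^\infty(d)$ are known for $d\le 9$ \cite{NV}.

For curves over $\Q$, Najman \cite{N23} treated $d=2,3$. After work of Chou \cite{Chou} on Galois quartic fields, Gonz\'alez-Jim\'enez and Lozano-Robledo \cite[Theorem 1]{GJLR} proved that
\begin{align*}
\Phi_\Q^\infty(4)={}&\{\cC_n\mid n=1,\dots,10,12,13,16,20,24\}\cup\{\cC_2\times\cC_{2n}\mid n=1,\dots,6,8\}\\
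&\cup\{\cC_3\times\cC_3,\ \cC_3\times\cC_6,\ \cC_4\times\cC_4,\ \cC_4\times\cC_8,\ \cC_5\times\cC_5,\ \cC_6\times\cC_6\},
\end{align*}
and that $\Phi_\Q(4)\cap\Phi^\infty(4)$ has exactly one more element, $\cC_{15}$. The set $\Phi_\Q(d)$ has since been found for $d=4$, for prime $d$ and for $d$ prime to $210$ \cite{GJN,GJ5}, and for $d=6$ and the other products of two distinct primes (see \cite{DGJ6,Guzvic,AG}). The closest result valid in all degrees is due to Terao \cite{Terao}, who found the degrees that occur infinitely often for points of $X_1(n)$ with rational $j$-invariant. His theorem concerns cyclic subgroups, and it allows twists over $K$.

In this paper we determine $\Phi_\Q^\infty(d)$ for every $d$. For $m\mid n$ put
$$
J_2(n)=n^2\prod_{p\mid n}(1-p^{-2}),\qquad \delta(m,n)=m\,\varphi(m)\,J_2(n).
$$
Thus $\delta(m,n)$ is the degree of the field generated by a subgroup $\cC_m\times\cC_n$ when the mod $n$ Galois representation is surjective. We call an integer $i$ \emph{admissible for $(m,n)$} in either of the following situations.
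\begin{itemize}
\item In Table \ref{t1}, $i$ is listed next to a pair $(a,b)$ with $a\mid m$ and $b\mid n$.
\item In Table \ref{t2}, $i$ is listed next to a pair $(a,b)$ with $a\mid m$ and $b\mid n$, and for the polynomial $f$ of that row the curve $Dy^2=f(x)$ has infinitely many rational points for some squarefree integer $D$ with $\sqrt D\in\Q(\zeta_m)$.
\end{itemize}

\begin{table}[ht]
$$
\begin{array}{|r|l||r|l|}
\hline
i&(a,b)&i&(a,b)\\ \hline
1&(1,1)&45&(15,15)\\
3&(1,2)&48&(1,7),(1,8),(2,6),(4,4)\\
6&(2,2)&54&(18,18)\\
8&(1,3)&55&(11,11)\\
12&(1,4)&56&(1,13),(14,14)\\
21&(7,7)&63&(21,21)\\
24&(1,5),(1,6),(2,4),(3,3)&64&(4,28)\\
27&(9,9)&72&(1,9),(1,10),(3,6)\\
28&(7,7)&96&(1,12),(1,16),(2,8),(2,14)\\
36&(3,15)&120&(1,25),(5,5)\\
42&(1,13),(14,14)&&\\ \hline
\end{array}
$$
\caption{Admissible integers with no further condition.}\label{t1}
\end{table}

\begin{table}[ht]
$$
\begin{array}{|r|l|l|}
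\hline
i&(a,b)&f(x)\\ \hline
42&(7,7)&f_{\rm ns}=-(2x^4-14x^3+21x^2+28x+7)\\
56&(7,7)&f_{\rm s}=x^4-10x^3+27x^2-10x-27\\
112&(2,26)&x(x^2+6x+13)\\
144&(1,20),(2,10)&(x+1)(x^2+4)\\
144&(1,36),(2,18),(3,12),(6,6)&x^3+1\\
192&(1,24),(2,12)&(x-1)(x^2-4)\\
192&(2,24)&(x+1)(x^2-4)\\
192&(1,32),(2,16),(4,8)&x^3-x\\
192&(2,32),(4,16)&x^3+x\\ \hline
\end{array}
$$
\caption{Admissible integers that depend on a quadratic twist.}\label{t2}
\end{table}

\begin{theorem}\label{main}
Let $d$, $m$, $n$ be positive integers with $m\mid n$. The following are equivalent.
\begin{enumerate}
\item $\cC_m\times\cC_n\in\Phi_\Q^\infty(d)$.
\item There are elliptic curves $E/\Q$ with infinitely many different $j$-invariants such that $E(K)$ contains $\cC_m\times\cC_n$ for some number field $K$ of degree $d$.
\item $\delta(m,n)$ divides $i\cdot d$ for some $i$ that is admissible for $(m,n)$.
\end{enumerate}
In particular, if $j(E)$ lies outside a finite set that depends only on $d$, then the torsion subgroup of $E/\Q$ over every field of degree $d$ satisfies {\rm(3)}.
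\end{theorem}

Our second result shows that any description of the sets $\Phi_\Q^\infty(d)$ has to involve ranks of quadratic twists.

\begin{corollary}\label{cong}
Let $p\ge5$ be a prime and $d=4\,|\GL_2(\F_p)|$. Then $\cC_p\times\cC_{32p}\in\Phi_\Q^\infty(d)$ if and only if $p$ is a congruent number.
\end{corollary}

\begin{remark}
We do not determine the groups in $\Phi_\Q(d)\setminus\Phi_\Q^\infty(d)$. Doing so for all $d$ would settle open cases of Serre's uniformity question. Indeed, let $p>163$ split in all nine imaginary quadratic fields of class number one. By the known restrictions on mod $p$ images \cite[\S3]{GJN}, some group in $\Phi_\Q(2(p^2-1))$ contains $\cC_p\times\cC_p$ if and only if some non-CM curve over $\Q$ has a non-surjective mod $p$ representation.
\end{remark}

The proof rests on computations of Sutherland and Zywina \cite{SZ}, of Zywina \cite{Zim,Zind}, and of Daniels and Gonz\'alez-Jim\'enez \cite{DGJ}. The systematic use of commutator subgroups is taken from \cite{Zind}, and the bound for the index in Lemma \ref{bounds} is Ogg's method in the form given by Poonen \cite{Poonen}. The first step of Proposition \ref{free} is an adelic variant of arguments of Larcher \cite{Larcher} and Sebbar \cite{Sebbar}. Several of the families that we use are known from the study of entanglements and of cubic torsion \cite{BJ,BN,DM}. Modular curves of low genus are organized into families of twists in \cite{DHNS,Kar}, but we do not use those classifications.

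\section{Auxiliary results}

\subsection*{Notation}
Put $S=\SL_2(\Zh)=\prod_pS_p$, $U=\sm1101$ and $L=\sm1011$. We write a general matrix as $\sm\alpha\beta\gamma*$. For a closed subgroup $G\subseteq\GL_2(\Zh)$, we denote by $G_p$ its projection to $\GL_2(\Z_p)$, by $G(N)$ its reduction mod $N$, and by $G'$ its closed commutator subgroup. Congruence subgroups are identified with their closures in $S$, or in $S_p$ when the context is $p$-adic.

We use three kinds of quadratic characters. The character $\chi_D$ is that of $\Q(\sqrt D)$, composed with the determinant. The character $\sgn$ is the sign of $\GL_2(\F_2)$, and it cuts out $\sqrt{j-1728}$. On the normalizer of a Cartan subgroup, $\varepsilon$ is the character whose kernel is the Cartan subgroup.

Recall that $S_2/S_2'\simeq\cC_4$ and $S_3/S_3'\simeq\cC_3$ are generated by $U$, and that $g\in\GL_2(\Zh)$ acts on them as multiplication by $\det g$. Over $\Qab$ they cut out $\Delta^{1/4}$ and $\Delta^{1/3}$, where $\Delta$ is the discriminant. The groups $S_p$ are perfect for $p\ge5$.

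The \emph{signature} of a modular curve is $(\mu,c,e_2,e_3)$: its degree over the $j$-line, its number of cusps, and its numbers of elliptic points of orders $2$ and $3$. The genus $g$ is given by
\begin{equation}\label{genus}
\mu=12(g-1)+6c+3e_2+4e_3.
\end{equation}
For a fibre product of curves of coprime levels, the signatures multiply entry by entry.

We call an open subgroup $G\subseteq\GL_2(\Zh)$ \emph{abundant} if $\det G=\Zh^\times$ and $X_G:=X_{\pm G}$ has infinitely many rational points. Then $X_G$ has genus at most $1$, and every group containing $G$ is abundant. After a quadratic twist, infinitely many of these points give curves $E/\Q$ with Galois image in $G$. So $G$ contains a complex conjugation $\tau$, which is an involution of determinant $-1$ fixing a primitive vector.

We use the standard labels \lb{B}, \lb{Cs}, \lb{Ns}, \lb{Nn}, \lb{S4} for subgroups of $\GL_2(\Z/N\Z)$ and for their inverse images. In particular \lb{4Nn} and \lb{9Nn} are the normalizers of the non-split Cartan subgroups mod $4$ and mod $9$. We write \lb{9A}, \lb{9D}, \lb{9E}, \lb{9F} for the groups $9\mathrm A^0$-9a, $9\mathrm D^0$-9a, $9\mathrm E^0$-9a, $9\mathrm F^0$-9a of \cite{SZ}. Inclusions into labelled groups are meant up to conjugacy. Table \ref{t3} lists the signatures that we need.

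\begin{table}[ht]
$$
\begin{array}{|l|l||l|l||l|l||l|l|}
\hline
\lb{2B}&(3,2,1,0)&\lb{9A}&(9,1,5,0)&\lb{5S4}&(5,1,1,2)&\lb{7Nn}&(21,3,5,0)\\
\lb{4Nn}&(4,1,2,1)&\lb{9F}&(27,3,3,3)&\lb{5Nn}&(10,2,2,1)&\lb{7Ns}&(28,4,4,1)\\
\lb{3B}&(4,2,0,1)&\lb{9Nn}&(27,3,7,0)&\lb{5Ns}&(15,3,3,0)&\lb{11Nn}&(55,5,7,1)\\
\lb{3Nn}&(3,1,3,0)&\lb{5B}&(6,2,2,0)&\lb{7B}&(8,2,0,2)&\lb{13B}&(14,2,2,2)\\ \hline
\end{array}
$$
\caption{Signatures $(\mu,c,e_2,e_3)$.}\label{t3}
\end{table}

\subsection*{Known results}

\begin{theorem}[\cite{SZ}, Theorem 1.1 and its tables]\label{SZ}
Let $G$ be abundant and let $p$ be an odd prime with $G_p\ne\GL_2(\Z_p)$. Then $\pm G_p$ is one of the following.
\begin{enumerate}
\item A subgroup of \lb{3B}, of \lb{5Cs}, or of the Borel subgroup mod $25$.
\item A group of level $p$ between $\Gamma_1(p)$ and the Borel subgroup, with $p\in\{5,7,13\}$.
\item One of \lb{3Nn}, \lb{3Ns}, \lb{9A}, \lb{9D}, \lb{9E}, \lb{9F}, \lb{9Nn}, of index $3,6,9,18,18,27,27$. The group \lb{9F} surjects onto $\GL_2(\F_3)$, and the others reduce to \lb{3Nn} or \lb{3Ns}. Moreover $\lb{9D}\subset\lb{9A}$ and $\lb{9E}\subset\lb{3Ns}$.
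\item One of \lb{5S4}, \lb{5Nn}, \lb{5Ns}, \lb{5Ns.2.1}, \lb{7Nn}, \lb{7Ns}, \lb{11Nn}. Here $\lb{5Ns.2.1}\subset\lb{5Ns}\subset\lb{5S4}$.
\end{enumerate}
Conversely, the groups in {\rm(3)} and {\rm(4)} are abundant.
\end{theorem}

In case (2) we have $G_p'=\Gamma_1(p)$, as one sees by commuting $U$ and $L^p$ with a diagonal matrix. In cases (3) and (4), and for $\GL_2(\Z_3)$, the $G(p)$-module $\mathfrak{sl}_2(\F_p)$ has no trivial constituent. Hence $G_p'$ consists of all elements of $G_p\cap S_p$ that reduce into $G(p)'$. It follows that $G_p'=G_p\cap S_p$ for $\GL_2(\Z_3)$, \lb{9F} and \lb{5S4}. For the other groups in (3) and (4), $G_p'$ is the kernel of $\varepsilon$ on $G_p\cap S_p$, and it has index $2$.

\begin{theorem}[\cite{Zind}, \S\S4--5]\label{index}
If $G=\prod_pG_p$ is abundant, then $[S:G']$ belongs to the explicit set $\mathcal I$ of $38$ integers given in \cite{Zind}. In particular, $[S:G']$ is not $216$ or $432$, and it is not a power of $2$ greater than $32$.
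\end{theorem}

Zywina assumes that $G$ contains the scalars. Adjoining them does not change $G'$.

\begin{proposition}\label{finite}
The following curves of genus one have finitely many rational points:
\begin{enumerate}
\item $X_0(N)$ for $N=14,15,21,27$, and the curve of $\lb{2B}\times\lb{5Ns}$;
\item the curves of $\lb{3Ns}\times\lb{5B}$, $\lb{3B}\times\lb{5S4}$, $\lb{4Nn}\times\lb{3B}$ and $\lb{4Nn}\times\lb{5B}$;
\item the double covers $y^2=\pm(j-1728)$ of $X_{\lb{5Nn}}$.
\end{enumerate}
On the other hand, $\lb{3Nn}\times\lb{5Ns}$ and $\lb{3Nn}\times\lb{7Nn}$ are abundant.
\end{proposition}

\begin{proof}
The last curve in (1) is a quotient of $X_0(50)$, and elliptic curves of conductor $14$, $15$, $21$, $27$ or $50$ have rank $0$ \cite{Cremona}. Part (2) and the final assertion are in \cite[\S2]{DGJ}, where \lb{4Nn} is called \lb{4X7}. By \cite{Zim}, the curve $X_{\lb{5Nn}}$ has $j=125(t+1)(2t+1)^3(2t^2-3t+3)^3/(t^2+t-1)^5$. So the curves in (3) are $y^2=\pm(t^2+t-1)(8t^2-12t+7)$. Their Jacobians are the twists of $X_0(20)$ by $\pm5$. These are isogenous to $y^2=x^3\pm5x^2-25x$, and have rank $0$ by a descent via $2$-isogeny.
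\end{proof}

\subsection*{The shape of an abundant group}
From now on $G$ is abundant. We put
$$
\Gamma^\circ=G\cap S,\qquad\Gamma=\pm\Gamma^\circ,\qquad X=X_G,\qquad I=[\GL_2(\Zh):G]=[S:\Gamma^\circ],
$$
and $(\mu,c,e_2,e_3)$ is the signature of $X$. Note that $G'\subseteq\Gamma^\circ$. If $-1\in G$ then $I=\mu$. Otherwise $I=2\mu$ and $e_2=0$.

Suppose that $X$ covers a modular curve of genus one. Then the cover is unramified. So the two signatures are proportional, and the two congruence subgroups have the same level, by Wohlfahrt's theorem \cite{Wohlfahrt}. We use this several times.

\begin{lemma}\label{odd}
There is at most one prime $\ell\ge5$ with $G_\ell\ne\GL_2(\Z_\ell)$, which we call the exceptional prime. For all other $p\ge5$ we have $S_p\subset\Gamma^\circ$. Let $\Lambda$ be the projection of $\Gamma$ to $\prod_{p>2}S_p$. If $\ell$ exists, then one of the following holds:
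\begin{enumerate}
\item $G_3=\GL_2(\Z_3)$ and $S_3\subset\Lambda$;
\item $G_3\subseteq\lb{3Nn}$, and either $\ell=5$ or $G_\ell=\lb{7Nn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{genus} to products of entries of Table \ref{t3}. Two different primes $\ge5$ always give genus at least $2$. Between $3$ and a prime $\ge5$, the pairs of maximal groups of genus at most $1$ are \lb{3B} with \lb{5B}, \lb{5S4}, \lb{7B}, and \lb{3Nn} with \lb{5B}, \lb{5S4}, \lb{5Nn}, \lb{7Nn}. Proposition \ref{finite} excludes the first three. If $p\ge5$ is not exceptional, then $\Gamma^\circ_p=S_p$, and $\mathrm{PSL}_2(\F_p)$ is not a composition factor of any other $\Gamma^\circ_q$. So $S_p\subset\Gamma^\circ$ by Goursat's lemma.

Suppose that $G_3=\GL_2(\Z_3)$ and $S_3\not\subset\Lambda$. Then $\Lambda$ lies in the graph of a $G$-equivariant surjection $\Gamma_\ell\to S_3/S_3'$, and $G$ acts on the target through $\chi_{-3}$. If $G_\ell$ lies in a Borel subgroup, then $G$ acts trivially on every cubic quotient of $\Gamma_\ell$. If $G_\ell=\lb{5S4}$, it acts through the $5$-adic determinant. Both are impossible. In the remaining cases $\Gamma_\ell$ has a cubic quotient only if it is the kernel of $\varepsilon$ in \lb{5Nn}, \lb{7Ns} or \lb{11Nn}. Its curve then has at least four cusps. The graph defines a cubic cover that is totally ramified at each of them, and so has genus at least $2$.
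\end{proof}

\begin{lemma}\label{bounds}
Let $p$ be a prime not dividing the level of a modular curve of genus $g\le1$. Then
$$
\begin{array}{ll}
\mu+3e_2+8e_3\le60+48g\ \text{ if }p=2,\qquad&\mu+3e_2+2e_3\le96\ \text{ if }p=3,\\
\mu+2e_3\le108\ \text{ if }p=5,&\mu+e_2\le128\ \text{ if }p=7.
\end{array}
$$
In particular an abundant group has $\mu\le128$, and $\mu\le108$ unless $\ell=5$.
\end{lemma}

\begin{proof}
We follow \cite[\S3]{Poonen}. Let $N$ be the level, and let the Frobenius of $\F_{p^2}$ act on $(\Z/N\Z)^2$ as $-p$. The corresponding twist of $X(N)$ carries an action of $\SL_2(\Z/N\Z)$ defined over $\F_{p^2}$. Its supersingular points are rational, since each supersingular curve has a model with Frobenius $-p$. Passing to the quotient, our curve has at most $p^2+1+2gp$ supersingular points.

For $p=2,3,5,7$ there is a single supersingular curve. Its automorphism group modulo $\pm1$ is $\mathfrak A_4$, $\mathfrak S_3$, $\cC_3$, $\cC_2$ respectively. On the $\mu$ cosets, an element of order $2$ or $3$ has $e_2$ or $e_3$ fixed points. So by Burnside's formula the numbers of supersingular points are
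$$
\tfrac1{12}(\mu+3e_2+8e_3),\qquad\tfrac16(\mu+3e_2+2e_3),\qquad\tfrac13(\mu+2e_3),\qquad\tfrac12(\mu+e_2).
$$
The last assertion follows from Lemma \ref{odd}.
\end{proof}

\begin{lemma}\label{omega}
Let $R\subseteq S_2$ be a closed subgroup with an element $\omega$ of order $3$. Then either $S_2'\subseteq R$, or the normalizer of $R$ in $\GL_2(\Z_2)$ lies in \lb{4Nn}.
\end{lemma}

\begin{proof}
The kernel of $\SL_2(\Z/4\Z)\to\SL_2(\F_2)$ is $\{\pm1\}\times V$. Here $V$ consists of $1$ and the three elements $1+2\sigma$, with $\sigma$ an involution of $\SL_2(\F_2)$, and $\omega$ acts irreducibly on $V$.

If $V\not\subseteq R(4)$, then $\langle\omega\rangle$ is a normal Sylow subgroup of $R(4)$, and its normalizer is \lb{4Nn}. If $V\subseteq R(4)$, then by squaring we find the three elements $1+4(\sigma+1)$ in $R(8)$. They generate $\Gamma(4)/\Gamma(8)$, so $\Gamma(4)\subset R$. Thus $R$ contains the inverse image of $V\langle\omega\rangle$, which is $S_2'$.
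\end{proof}

In particular $S_2'$ has no subgroup of index $2$. Let $Y$ be the curve of $S_2\times\Lambda$ and put $R=\Gamma\cap S_2$. The map $X\to Y$ has degree $[S_2:R]$. We measure the ramification of a cover by the degree of its ramification divisor. For a cover of degree $k$ by a curve of genus at most $1$ this is at most $2k$, and it is $0$ if the base has genus $1$.

\begin{lemma}\label{two}
One of the following holds.
\begin{itemize}
\item[(A)] $G_2\subseteq\lb{2B}$, and $[S_2:R]$ is $3$ times a power of $2$.
\item[(B)] $G_2\subseteq\lb{4Nn}$, and $[S_2:R]$ is a power of $2$.
\item[(C)] Reduction mod $2$ on $\Gamma$ factors through a homomorphism $\phi:\Lambda\to\SL_2(\F_2)$. Its graph defines a cover $Z\to Y$ of degree $6$. The map $X\to Z$ has $2$-power degree, and $X=Z$ if $Z$ has genus $1$. To the ramification of $Z\to Y$, a cusp contributes $3$ or $5$, an elliptic point of order $2$ contributes $3$ or $2$, and one of order $3$ contributes $4$ or $2$. In each case the first value occurs exactly when $\phi$ is trivial on the local monodromy. Moreover $\mu(Y)+e_2(Y)\le12$.
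\item[(D)] $S_2'\subseteq R$, and $\Gamma$ is the graph of a $G$-equivariant homomorphism $\phi:\Lambda\to S_2/R$. The cover $X\to Y$ is cyclic of degree $k\in\{1,2,4\}$ and is totally ramified at all cusps. If $k>1$, then $Y$ has genus $0$ and at most $8/k$ cusps.
\end{itemize}
If $S_3\subset\Lambda$ but $S_3\not\subset\Gamma$, then {\rm(C)} holds, $\phi$ has image $\mathfrak A_3$, and every cusp contributes $5$.
\end{lemma}

\begin{proof}
The group $G_2$ normalizes $R$. If $R(2)$ has order $2$, we get (A). If $3$ divides $|R(2)|$, then Lemma \ref{omega} gives (B) or $S_2'\subseteq R$. If $R(2)$ is trivial, we get the homomorphism in (C).

The cusps of $Y$ have odd width. So the monodromy at a cusp has a $2$-component that generates $S_2/S_2'$ and is a transposition mod $2$. Its other components have odd order in every finite quotient. This proves (D).

In (C) the fibre of $Z\to Y$ is $\SL_2(\F_2)$, on which $(s,\lambda)\in S_2\times\Lambda$ acts by $z\mapsto sz\phi(\lambda)^{-1}$. This gives the stated contributions. Hence $Y$ has genus $0$ and $3c(Y)+2e_2(Y)+2e_3(Y)\le12$, which is $\mu(Y)+e_2(Y)\le12$ by \eqref{genus}. If $Z$ has genus $1$, then the level of $\Gamma$ is twice an odd number, so $X=Z$.

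In the last assertion $S_3$ has a nontrivial image in $\Gamma_2/R$, and this image has a quotient of order $3$. So $R$ is a pro-$2$ group, and $R(2)$ is normalized by $\mathfrak A_3$ and hence trivial. Then $\phi(S_3)=\mathfrak A_3$, and the other factors of $\Lambda$ map into its centralizer. The level of $\Lambda$ is prime to $3$, so the monodromy at each cusp generates $S_3/S_3'$.
\end{proof}

\subsection*{The degree of a torsion subgroup}
Fix $m\mid n$. Let $T\subset(\Q/\Z)^2$ be generated by $(1/n,0)$ and $(0,1/m)$, and let $H\subseteq\GL_2(\Zh)$ be its pointwise stabilizer. Thus $H$ consists of the matrices congruent mod $n$ to $\sm1\beta0x$, with $\beta\equiv0$ and $x\equiv1\pmod m$. It has index $\delta(m,n)$, and $H\cap S=\langle U^m\rangle\Gamma(n)$ has index $mJ_2(n)$ in $S$. Since $U^m,L^n\in H$, the set of fixed points of $H$ is exactly $T$.

For an abundant group $G$ of level dividing $n$, put
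$$
o=[H:G\cap H],\qquad u=I/\gcd(I,o).
$$
Then
\begin{equation}\label{degree}
[G:G\cap H]=\delta(m,n)\,o/I.
\end{equation}
Our aim is to show that $u$ divides an integer that is admissible for $(m,n)$.

\begin{lemma}\label{u}
\begin{enumerate}
\item If $w$ divides every cusp width of $X$, then $u$ divides $I\gcd(w,m)/w$.
\item If $p\nmid o$, then $\Gamma$ contains the $p$-component of $U^m$.
\item If there is no exceptional prime, then $u$ divides $m_0J_2(n_0)$, where $m_0$ and $n_0$ are the $\{2,3\}$-parts of $m$ and $n$.
\item Let $\psi$ be a quadratic character of a group containing $G$ and $H$. If $o$ is odd and $\psi$ is trivial on $\Gamma$, then there is a $D$ such that $\psi=\chi_D$ on $G$ and on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The index $o'=[H\cap S:H\cap\Gamma^\circ]$ divides $o$, because $H\cap S$ is normal in $H$. It is the least positive integer with $U^{mo'}\in\Gamma^\circ$. This gives (1) and (2). For (3), compute $I/o'=[S:H\cap S]/[\Gamma^\circ:H\cap\Gamma^\circ]$ inside $S_2\times S_3$. For (4), the restriction of $\psi$ to $G$ factors through the determinant, so it is some $\chi_D$. Then $\psi\chi_D$ is trivial on a subgroup of odd index in $H$, and therefore on $H$.
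\end{proof}

The next result accounts for the last six rows of Table \ref{t2}.

\begin{proposition}\label{free}
Suppose that $e_2=e_3=0$.
\begin{enumerate}
\item If there is no exceptional prime, then $\mu\ne108$.
\item If there is no exceptional prime, $\mu=96$ and $o$ is odd, then $192$ is admissible.
\item If there is no exceptional prime, $\mu=72$ and $\gcd(o,6)=1$, then $144$ is admissible.
\item If $\ell=5$, $\mu=72$ and $o$ is odd, then $144$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the group $\Gamma$.} In all four situations $\mu\ge72$. Let $P$ be the closed subgroup generated by the unipotent elements of $\Gamma$. A closed group that contains a unipotent element contains its $p$-components. So $P=\prod P_p$, where $P_p$ is open and generated by unipotents, and $P_p=S_p$ when $p$ does not divide the level. The curve of $\pm P$ is an unramified cover of $X$, so it has genus at most $1$. Its index is at most $128$ by Lemma \ref{bounds}. Hence $\Gamma=\pm P$.

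Consider the tree of homothety classes of lattices in $\Q_p^2$, with base vertex $z_0=[\Z_p^2]$. The fixed set of a unipotent $g\ne1$ is a horoball $\{\eta_g\ge0\}$, where $\eta_g$ increases with slope $1$ towards the end fixed by $g$. Let $g,g'\in P_p$ be unipotents with different ends. On the line joining these ends, $\eta_g+\eta_{g'}$ is a constant integer $2r$, and $r\ge0$ because both elements fix $z_0$. The two horoballs meet in the ball $\cB_p$ of radius $r$ centred at the point $z$ of that line where $\eta_g=\eta_{g'}$.

Choose $g,g'$ with $r=r_p$ minimal. For any other unipotent $g''\in P_p$, the point $z$ lies on the line joining the end of $g''$ to that of $g$ or $g'$. By minimality $\eta_{g''}(z)\ge r$. So $\cB_p$ is exactly the fixed set of $P_p$, and it is stable under $G$. In a suitable basis of $\Q_p^2$, the elements $g$ and $g'$ generate the same closed groups as $U$ and $L^{p^{2r}}$, and together these generate $\Gamma_1(p^{2r})$. In this basis $\Gamma_1(p^{2r})\subseteq P_p\subseteq\Gamma_0(p^{2r})$.

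Put $M=\prod p^{2r_p}$. By strong approximation, $\Gamma$ is conjugate under $\GL_2(\Q)^+$ to a group between $\pm\Gamma_1(M)$ and $\Gamma_0(M)$, of the same index and genus. So $X_0(M)$ has genus at most $1$, and $[S:\Gamma_0(M)]\mid\mu\mid[S:\pm\Gamma_1(M)]$. The integer $M$ has the same prime factors as the level of $\Gamma$. Since $X_1(16)$ and $X_1(18)$ have genus $2$, the possibilities in the four situations are
$$
M=27,\qquad M\in\{24,32\},\qquad M=36,\qquad M=20.
$$

\emph{Step 2: $M\ne27$.} The group $G$ acts on $\cB_3$ through the abelian group $G/\Gamma^\circ$, and it fixes the central edge pointwise. The fixed set of $\tau$ in the $3$-adic tree is a line. It contains the central edge, so it meets $\cB_3$ in a diameter. By commutativity $G$ fixes this diameter. This gives a nonconstant map $X\to X_0(27)$ over $\Q$, contrary to Proposition \ref{finite}.

\emph{Step 3: the action of $H$.} Let $v=v_p$. Let $\cA$ be the line of the diagonal torus, oriented towards the end fixed by $U$. Let $t$ be the distance from the centre $z$ to $\cA$, and let $s$ be the signed distance from $z_0$ to the projection of $z$ on $\cA$. Since $z_0\in\cB_p$, and $P_p$ contains all $S_p$-conjugates of $U^n$, we have
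\begin{equation}\label{n}
|s|+t\le r,\qquad v(n)\ge r+|s|+t.
\end{equation}
If $r=1/2$, then $\cB_p$ is an edge fixed by $G$. Suppose that $r\ge1$. By hypothesis $p\nmid o$, so $U^m$ fixes $\cB_p$ by Lemma \ref{u}(2). This means that
\begin{equation}\label{m}
v(m)\ge r+t-s.
\end{equation}
From \eqref{n} and \eqref{m} we get $M\mid mn$. So $b=\gcd(M,n)$ and $a=M/b$ satisfy $a\mid m$, $b\mid n$ and $a\mid b$.

By \eqref{n}, the matrices congruent to $1$ mod $n$ fix $\cB_p$. So $h\in H$ fixes a point of $\cB_p$ as soon as $\diag(1,\det h)$ does. If $t=0$, then $H$ fixes the diameter $\cA\cap\cB_p$. If $t>0$, then $\cB_p$ lies within distance $r+t$ of $\cA$, so it is fixed by all $h\in H$ with $\det h\equiv1\pmod{p^{r+t}}$. By \eqref{m} this is all of $H$ unless $s\ge1$. When $t>0$ and $s\ge1$ we have $p=2$ and one of the following:
$$
\begin{array}{c|c|c|c}
M&(s,t)&\text{consequences of \eqref{n} and \eqref{m}}&2^{r+t}\\ \hline
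24&(1,1/2)&2\mid m,\ 24\mid n&4\\
32&(1,1/2)&4\mid m,\ 16\mid n&8\\
32&(2,1/2)&2\mid m,\ 32\mid n&8\\
32&(1,3/2)&8\mid m,\ 32\mid n&16
\end{array}
$$
Put $m^*=\operatorname{lcm}(m,2^{r+t})$ in these four cases and $m^*=m$ otherwise. Let $H^*$ be the normal subgroup of $H$ defined by $\det\equiv1\pmod{m^*}$. The group $\Gamma^\circ(G\cap H^*)$ fixes a diameter of every $\cB_p$, and $[H^*:G\cap H^*]$ is odd. Hence there is a nonconstant map $X\to X_0(M)$ over an abelian field $F$ of odd degree over $\Q(\zeta_{m^*})$.

\emph{Step 4: the twist.} The Jacobian $J$ of $X$ is therefore an elliptic curve of positive rank over $\Q$. The space $\operatorname{Hom}_F(J,X_0(M))\otimes\Q$ has dimension $1$ or $2$, and it contains a $\Gal(F/\Q)$-stable line. Indeed, in dimension $2$ complex conjugation acts semilinearly over the CM field, so it has two eigenlines, and $\Gal(F/\Q)$ is abelian. Thus $J$ is isogenous over $\Q$ to the twist of $X_0(M)$ by some $D$ with $\sqrt D\in F$. Then $\sqrt D\in\Q(\zeta_{m^*})$.

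For $M=20,36,24,32$ the curve $X_0(M)$ is isogenous to $y^2=f(x)$, where $f$ is $(x+1)(x^2+4)$, $x^3+1$, $(x-1)(x^2-4)$, $x^3-x$ respectively. If $\sqrt D\in\Q(\zeta_m)$, the row of Table \ref{t2} containing $(a,b)$ applies. This includes the fourth special case, where $\Q(\zeta_m)$ and $\Q(\zeta_{m^*})$ have the same quadratic subfields. In the first special case we may instead have $\sqrt{-D}\in\Q(\zeta_m)$, and then the row of $(2,24)$ applies. In the second and third, one of $\pm D,\pm2D$ is a square in $\Q(\zeta_m)$. The curve $y^2=x^3-x$ is its own twist by $-1$, and its twist by $2$ is isogenous to $y^2=x^3+x$. So one of the last two rows applies.
\end{proof}

The necessity of the condition in Theorem \ref{main} comes from the following result.

\begin{theorem}\label{upper}
Let $G$ be abundant of level dividing $n$. Then $u$ divides an integer that is admissible for $(m,n)$.
\end{theorem}

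\begin{proof}
The letters (A)--(D), and $Y$, $Z$, $\phi$, $k$, refer to Lemma \ref{two}. We say that a case is excluded \emph{by genus} if, by Table \ref{t3} and \eqref{genus}, it would make $X$ cover a fibre product of genus at least $2$. By Theorem \ref{SZ} the following six cases are exhaustive.

\medskip
\noindent\textbf{(1) Some $G_p$ is \lb{7Nn}, \lb{7Ns}, \lb{9F}, \lb{9Nn} or \lb{11Nn}.}
Suppose first that $G$ lies in \lb{11Nn} or in $\lb{3Nn}\times\lb{7Nn}$. These groups have index $55$ and $63$, and they have $e_2>0$. So $G$ is the whole group, by Lemma \ref{bounds}. A non-split Cartan subgroup is transitive on nonzero vectors. Hence $u$ is the product of the indices of those $G_q$ for which $q\mid m$, and Table \ref{t1} applies.

Otherwise, by Lemmas \ref{odd} and \ref{bounds}, $\Lambda$ contains $S_q$ for all odd $q\ne p$. Cases (A) and (B) are excluded by genus, and (C) because $\mu(Y)>12$. So (D) holds with $k\le2$. Either $Y=X_{G_p}$, or $Y$ is the double cover cut out by $\varepsilon$. The latter has positive genus, which forces $k=1$. Thus $X\to X_{G_p}$ has degree at most $2$, and it is cut out by a quadratic character $\psi$ that is trivial on $G'$. Since $\sgn$ is trivial on $G'$, the $p$-component of $\psi$ is trivial on $G_p'$. The character $\sgn$ has at least six branch points, and so does $\varepsilon$ for \lb{9Nn}. This leaves $\psi=1$, or $\psi=\varepsilon\sgn$, or $\psi=\varepsilon$ with $p=7$.

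For the first two characters $e_2>0$. For the third, $\Gamma=G_7'\times\prod_{q\ne7}S_q$, and a quadratic character of $\Gamma$ that is trivial on $G'$ is a power of $\sgn$. So $-1\in G$ in all cases, and $I=\mu$. The cusp widths are $7$ or $9$ if $\psi\in\{1,\varepsilon\}$, and $14$ or $18$ if $\psi=\varepsilon\sgn$. By Lemma \ref{u}(1), Table \ref{t1} applies unless $\psi=\varepsilon$, $7\mid m$ and $o$ is odd. In that case Lemma \ref{u}(4) gives $G=\ker(\varepsilon\chi_D)$ with $\sqrt D\in\Q(\zeta_m)$. By Lemma \ref{equations} below, $X$ is $Dy^2=f_{\rm ns}(x)$ or $Dy^2=f_{\rm s}(x)$, and Table \ref{t2} applies.

\medskip
\noindent\textbf{(2) $G_7\subseteq\lb{7B}$.}
Here $Y$ is $X_0(7)$ or $X_1(7)$. Case (A) is excluded by Proposition \ref{finite}, and (B) by genus. If $Y=X_1(7)$, then $X=Y$ and $I\mid48$. Let $Y=X_0(7)$. In case (D) we have $I\mid16k$, and $k$ divides all widths. So $u\mid16\gcd(k,m)$, and one of the pairs $(1,7)$, $(2,14)$, $(4,28)$ applies.

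In case (C) the ramification would be at least $14$ if $S_3\not\subset\Gamma$ or if $\phi$ were trivial. So $\phi$ is a cubic character of $\alpha\bmod7$, and $Z$ has signature $(48,6,0,6)$. A proper cover of $Z$ of $2$-power degree has $\mu\ge192$, or $\mu=96$ and $e_3=12$. Both contradict Lemma \ref{bounds}. So $X=Z$, $I\mid96$ and $u\mid48\gcd(2,m)$.

\medskip
\noindent\textbf{(3) $G_5$ lies in \lb{5Cs} or in the Borel subgroup mod $25$.}
Then $X$ covers a curve of signature $(30,6,2,0)$. The inclusion $G_3\subseteq\lb{3Nn}$ and cases (A) and (B) are excluded by genus. Case (C) is impossible, and $k=1$ in (D). So the level of $\Gamma$ is a power of $5$, and $9\nmid\mu$. Hence $\mu\in\{30,60\}$ and $I\mid120$. If $25\nmid n$, then $G_5\subseteq\lb{5Cs}$, all widths are $5$, and $u\mid24\gcd(5,m)$.

\medskip
\noindent\textbf{(4) $\ell\in\{5,13\}$, and $\pm G_\ell$ is as in Theorem \ref{SZ}(2).}
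We begin with an observation. Suppose that $\ell=5$, that $n$ is even, and that $\mu$ is $18$ times a power of $2$. Then $I\mid144$. Either $u\mid72$, which is admissible, or $I=144$ and $o$ is odd. In the latter case $e_2=0$, and $e_3=0$ because $\Gamma\subseteq\Gamma_0(5)$. So Proposition \ref{free}(4) applies.

Suppose that $G_3\subseteq\lb{3Nn}$, so that $\ell=5$. Proposition \ref{finite} excludes $G_3\subseteq\lb{3B}$ and $G_3\subseteq\lb{3Ns}$, while \lb{9A} and \lb{9Nn} are excluded by genus. So $G_3=\lb{3Nn}$. The groups $G_3'$ and $G_5'$ have coprime orders, so $\Lambda$ contains their product. Hence $Y$ is obtained from the curve of $\lb{3Nn}\times\lb{5B}$, of signature $(18,2,6,0)$, by imposing some of the characters
\begin{equation}\label{fifteen}
\left(\tfrac\alpha5\right),\qquad\varepsilon,\qquad\varepsilon\cdot\left(\tfrac\alpha5\right).
\end{equation}
These are branched at $6$, $4$ and $2$ of the six elliptic points, and nowhere else. The first gives genus $2$. So $\mu(Y)\in\{18,36\}$ and $e_2(Y)>0$. Cases (A) and (B) are excluded by genus, and (C) is impossible. If $k>1$, the observation applies. If $k=1$, then $I\mid36$ and $3$ divides all widths, so $u\mid12\gcd(3,m)$. Then the pair $(1,5)$ or $(3,15)$ applies.

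Now let $G_3=\GL_2(\Z_3)$. Then $Y$ is a cyclic cover of $X_0(\ell)$ below $X_1(\ell)$. It has degree $1$ or $2$, or degree $3$ with $\ell=13$, and accordingly $2$, $4$ or $6$ cusps. For $\ell=13$, cases (A) and (B) are excluded by genus and (C) is impossible. For $\ell=5$, Proposition \ref{finite} excludes (B), and the observation covers (A) and (C). So assume (D).

If $k=4$, then $Y=X_0(\ell)$. Since $\phi(-1)\ne0$ and $-1$ is a square in $\Lambda$, the map $\phi$ is onto $S_2/S_2'$. But $\tau$ inverts this group and acts trivially on the $2$-part of $\Lambda^{\rm ab}$. So $k\le2$. If $Y$ has degree $3$, then $k=1$, $e_2>0$ and $I=42$. Otherwise $u$ divides $24$ (for $\ell=5$) or $56$ (for $\ell=13$), unless $Y$ has degree $2$, $k=2$, $I=8(\ell+1)$ and $o$ is odd.

In this last case $\Lambda/\{\pm1\}$ has no subgroup of index $2$, so $\sgn$ is trivial on $\Gamma$. By Lemma \ref{u}(4), $\sgn=\chi_D$ on $G$ and on $H$. Evaluating at $U^m$ shows that $m$ is even, and then $\sqrt D\in\Q(\zeta_m)$. The curve $X$ maps onto the cover $Dy^2=j-1728$ of $X_0(\ell)$. For $\ell=13$ this is $Dy^2=x(x^2+6x+13)$, so $112$ is admissible. For $\ell=5$, the cover with $D=1$ is a genus one quotient of $X(2)\times_{X(1)}X_0(5)\simeq X_0(20)$. So $144$ is admissible through $(2,10)$, and $u=48$ divides it.

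\medskip
\noindent\textbf{(5) $\ell=5$, and $G_5$ is as in Theorem \ref{SZ}(4).}
The group $\Gamma_5$ contains $\Gamma(5)$, and its reduction has order prime to $5$. So its curve $Y_5$ has one of the signatures
$$
(5,1,1,2),\ (10,2,2,1),\ (15,3,3,0),\ (20,4,0,2),\ (30,6,2,0),\ (60,12,0,0).
$$
The third occurs only for \lb{5Ns}, and the fourth only for \lb{5Nn}. All widths are divisible by $5$, so by Lemma \ref{u}(1) we are done whenever $I\mid120$.

Suppose that $G_3\subseteq\lb{3Nn}$. By genus, $Y_5$ is one of the first three curves. Its fibre product with $X_{\lb{3Nn}}$ then has genus $1$. So $\Gamma$ has level $15$ and $e_2=\mu/5$. Lemma \ref{bounds} with $p=2$ gives $I=\mu\in\{15,30,45,60\}$. If $I=45$, then $u\mid3\gcd(15,m)$, and one of $(1,5)$, $(3,15)$, $(5,5)$, $(15,15)$ applies.

Now let $G_3=\GL_2(\Z_3)$, so that $Y=Y_5$. If $S_3\not\subset\Gamma$, then (C) holds, $\mu(Y)\in\{5,10\}$, and the ramification is at least $12$. So $X=Z$ and $\mu\mid60$. Assume from now on that $S_3\subset\Gamma$, so that $\mu+3e_2+2e_3\le96$.

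In cases (A) and (C) we have $\mu(Y)\in\{5,10\}$. For (A) this follows by genus and from Proposition \ref{finite}(1). Hence $\mu\mid60$. In case (B), by genus, $X$ covers the genus one curve of signature $(20,1,2,2)$. So $I=\mu\in\{20,40\}$.

In case (D), either $\mu\mid60$ or $\mu=40$, and we must show that $-1\in G$ when $\mu=40$. If $k=4$, the two cusps of $Y$ contribute $6$ to the ramification. So at most one of its two elliptic points of order $2$ is a branch point, and $e_2>0$.

If $k=2$, then $G_5=\lb{5Nn}$, and $\Gamma_5=G_5'$ is cyclic of order $6$ mod $5$. So $\Gamma=(\pm S_2')\times\Lambda$. Each factor has a single nontrivial quadratic character, and it is nontrivial on $-1$. If $-1\notin G$, then $\Gamma^\circ$ is the kernel of one of these two characters. Since $\Gamma_5^\circ\supseteq G_5'$, we get $\Gamma_2^\circ=S_2'$. Every curve with Galois image in $G$ then has $\Delta^{1/4}\in\Qab$, so $\Delta$ or $-\Delta$ is a square. This contradicts Proposition \ref{finite}(3).

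\medskip
\noindent\textbf{(6) There is no exceptional prime, and $G_3$ is not \lb{9F} or \lb{9Nn}.}
Here $I\le216$, the only primes dividing $u$ are $2$ and $3$, and $u\mid m_0J_2(n_0)$.

\smallskip
\emph{Suppose that $u\mid72$ or $u\mid96$.} If $9\mid u$, then $9\mid n$, or $3\mid m$ and $2\mid n$. So $72$ is admissible. Let $u\mid96$. We may assume that none of $(1,12)$, $(1,16)$, $(2,8)$ applies. If $3\nmid n$, or if $(m_0,n_0)=(1,3)$, then $(m_0,n_0)$ appears in Table \ref{t1} with $i=m_0J_2(n_0)$. Otherwise $3\mid n$ and $4\nmid n$, so $u\mid24\gcd(2,m)$. Then one of $(1,6)$, $(1,9)$, $(3,3)$, $(2,6)$ applies.

In the remaining cases $u$ is divisible by $27$, $64$ or $144$.

\smallskip
\emph{Suppose that $27\mid u$.} If $G_3\subseteq\lb{3B}$, then $\mu=108$ and $e_2=0$. Lemma \ref{bounds} gives $e_3=0$, contrary to Proposition \ref{free}(1). Otherwise $\mu(Y)$ and the index of $G_3$ have the same $3$-part. So $G_3\subseteq\lb{9A}$ or $G_3=\lb{9E}$, and (A) or (C) holds. Since $\mu(Y)+e_2(Y)>12$, it is (A). Thus $\lb{2B}\times\lb{9A}$ or $\lb{2B}\times\lb{9E}$ is abundant.

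The group $\Gamma_0(2)$ is generated by $U$ and $L^2$, whose squares are commutators in \lb{2B}. Also $\beta\bmod2$ and $\gamma/2\bmod2$ are characters of \lb{2B}. So $[S_2:\lb{2B}']=12$. The commutator subgroups of the two products therefore have index $12\cdot18=216$ and $12\cdot36=432$ in $S$. This contradicts Theorem \ref{index}.

\smallskip
\emph{Suppose that $64\mid u$.} If $e_3=0$, then $3\mid\mu$. So $I=192$, $e_2=0$, $o$ is odd, and Proposition \ref{free}(2) applies. We show that $e_3>0$ is impossible.

If $e_3>0$, then $\Gamma^\circ$ has an elliptic element of order $3$. A Sylow $2$-subgroup of $S_3$ has order $8$, so $8\mid[S_2:\Gamma_2^\circ]$. Lemma \ref{omega} gives $G_2\subseteq\lb{4Nn}$, and then $G_3\not\subseteq\lb{3B}$ by Proposition \ref{finite}. As $3$ divides $|G(3)|$, we get $G_3=\GL_2(\Z_3)$.

The non-split Cartan subgroup acts freely on primitive vectors mod $4$, so it does not contain $\tau$. Hence $G(2)=\GL_2(\F_2)$, and $[S_2:G_2']$ is a power of $2$. By Theorem \ref{index} it is at most $32$. If $S_3\subset\Gamma$, then $I$ divides this index, a contradiction.

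So (C) holds with $Y=X(1)$, and $Z$ has signature $(6,1,0,3)$. The fibre product of $Z$ and $X_{\lb{4Nn}}$ is connected, since \lb{4Nn} surjects mod $2$. It has two cusps of width $12$, signature $(24,2,0,3)$ and genus $1$. So $\Gamma$ has level $12$. Since $\Gamma$ surjects onto $\SL_2(\F_3)$, we have $\mu\le|\SL_2(\Z/4\Z)|=48$. Together with $3\mid\mu$, this contradicts $64\mid I$.

\smallskip
\emph{Suppose that $144\mid u$.} Then $I=144$, $\mu=72$, $e_2=0$ and $\gcd(o,6)=1$. If $e_3=0$, Proposition \ref{free}(3) applies. Again we show that $e_3>0$ is impossible.

If $e_3>0$, then $3$ divides $|G(2)|$ and $|G(3)|$. Since $9\mid\mu$, the group $G_3$ is not $\GL_2(\Z_3)$, so it lies in \lb{3B}. Thus $\mu(Y)$ is $4$ times a power of $3$, and $e_2(Y)=0$. Case (A) is impossible, and Proposition \ref{finite} excludes (B). In case (D) we have $k=2$ and $\mu(Y)=36$, and $Y$ has genus $0$ and at most four cusps. Then $e_3(Y)\ge6$ by \eqref{genus}, contrary to Lemma \ref{bounds} with $p=2$.

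So (C) holds, and $Y$ is a cyclic cubic cover of $X_0(3)$ with $e_3(Y)>0$. Take the coordinate $h=729\,\eta(3z)^{12}/\eta(z)^{12}$ on $X_0(3)$, where $\eta$ is Dedekind's function, so that $j=(h+27)(h+3)^3/h$. The cover is unramified at the elliptic point $h=-27$, so it is given by $h^{1/3}$. It has signature $(12,2,0,3)$. The ramification of $Z\to Y$ is at most $12$, so $\phi$ is trivial at the cusps and nontrivial at the three elliptic points. It therefore cuts out $(h+27)^{1/3}$, which generates the same extension as $j^{1/3}$.

Let $E/\Q$ have Galois image in $G$ and $j\ne0,1728$. By what we have shown, $h(E)$ is a cube in $\Qab$, hence in $\Q$, and $\Qab(E[2])=\Qab(\Delta^{1/3})$. Up to quadratic twist, $E$ is $y^2+3xy+ay=x^3$, with
$$
h=27(1-a)/a,\qquad\Delta=27a^3(1-a),
$$
and $\Q(E[2])$ is the splitting field of $aw^3-3w-2$. If $\Delta$ is a cube, then $a$ and $1-a$ are nonzero cubes. This contradicts Fermat's theorem for exponent $3$.

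Otherwise, comparing the actions of $\Gal(\Qab/\Q)$ on the two cubic Galois groups shows that $-3\Delta$ is a square. So $1-1/a=\rho^2$ with $\rho\in\Q\setminus\{0,\pm1\}$, and $\rho$ is a cube because $h=-27\rho^2$. By Cardano's formula, $\Qab(E[2])$ is generated by a cube root of $(1+\rho)^2(1-\rho)$. Modulo cubes, $\Delta$ equals $(1-\rho^2)^{-1}$. By Kummer theory $1+\rho$ or $1-\rho$ is a cube in $\Qab$, hence in $\Q$. This again contradicts Fermat's theorem.
\end{proof}

\subsection*{Constructions}
We first record the equations of the covers attached to Cartan subgroups.

\begin{lemma}\label{equations}
The double covers of $X_{\lb{7Ns}}$ and $X_{\lb{7Nn}}$ cut out by $\varepsilon$ are $y^2=f_{\rm s}(t)$ and $y^2=f_{\rm ns}(t)$. The kernel of $\varepsilon\sgn$ in each of \lb{7Ns}, \lb{7Nn} and \lb{9Nn} is abundant.
\end{lemma}

\begin{proof}
Write $\doteq$ for equality modulo squares in $\Q(t)$. By \cite{Zim}, the $j$-maps of $X_{\lb{7Ns}}$ and $X_{\lb{7Nn}}$ are
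\begin{gather*}
\frac{t(t+1)^3(t^2-5t+1)^3(t^2-5t+8)^3(t^4-5t^3+8t^2-7t+7)^3}{(t^3-4t^2+3t+1)^7},\\
\frac{64t^3(t^2+7)^3(t^2-7t+14)^3(5t^2-14t-7)^3}{(t^3-7t^2+7t+7)^7}.
\end{gather*}
They satisfy, respectively,
$$
j-1728\doteq f_{\rm s}(t)(t^3-4t^2+3t+1),\qquad j-1728\doteq-f_{\rm ns}(t)(t-3)(t^3-7t^2+7t+7).
$$
On each curve $\varepsilon$ is branched at a Galois-stable set of four elliptic points of order $2$, hence at the roots of the quartic. The constant factor is determined by the fibre over $t=\infty$. On the first curve this fibre consists of two rational cusps. On the second, $j(\infty)=8000$ and the fibre is defined over the CM field $\Q(\sqrt{-2})$.

On $X_{\lb{3Nn}}$ we have $j=s^3$, and $\varepsilon$ gives $y^2=-3(s^2+12s+144)$. Here the constant is determined by the CM point $s=-15$. So $\varepsilon\sgn$ gives $y^2=-3(s-12)$. By \cite{SZ}, the curve $X_{\lb{9Nn}}$ is given by
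$$
s=\frac{3(3-t^3)(t^3-9t-12)(5t^3+18t^2+18t+3)}{(t^3+3t^2-3)^3}=12-\frac{27t(t^4+3t^3-9t-9)^2}{(t^3+3t^2-3)^3}.
$$
The three curves cut out by $\varepsilon\sgn$ are therefore
$$
y^2=t^3-4t^2+3t+1,\qquad y^2=-(t-3)(t^3-7t^2+7t+7),\qquad y^2=t(t^3+3t^2-3).
$$
The first two are isomorphic to $y^2=x^3-x^2-2x+1$, and the third to $y^2=x^3-9x+9$. The points $(6,13)$ and $(7,17)$ on these curves have infinite order by the Nagell--Lutz theorem.
\end{proof}

\begin{theorem}\label{exist}
Let $i$ be admissible for $(m,n)$. Then there is an abundant group $G\supseteq H$ of index $i$ such that either $X_G$ has genus $0$, or $\pm G$ has no proper abundant subgroup containing $-1$.
\end{theorem}

\begin{proof}
If a group contains $\diag(1,x)$ for all $x\in\Zh^\times$, then the Tate curve gives a rational cusp on its modular curve. The inertia at this cusp is generated by a power of $L$. In genus $0$ such a group is therefore abundant.

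For $q\mid ab$, let $W(a,b,q)$ be the group defined by
$$
a\mid\beta,\qquad b\mid\gamma,\qquad\alpha\equiv1\pmod q.
$$
It has index $\varphi(q)[S:\Gamma_0(ab)]$, and it is conjugate to $W(1,ab,q)$ by a rational diagonal matrix. It contains all $\diag(1,x)$. It contains $H$ if $a\mid m$ and $q\mid b\mid n$.

\smallskip
\emph{Table \ref{t1}.} For the pairs such that $X_1(a,b)$ has genus $0$, take $W(a,b,b)$, of index $aJ_2(b)$. These are the pairs $(1,b)$ with $b\le12$, the pairs $(2,b)$ with $b\le8$, and $(3,3)$, $(3,6)$, $(4,4)$, $(5,5)$. For $(1,16)$ and $(1,25)$ take $W(1,16,8)$ and $W(1,25,5)$, which are conjugate to $W(2,8,8)$ and $W(5,5,5)$. The following groups also have genus $0$ and contain all $\diag(1,x)$.
\begin{itemize}
\item For $(1,13)$, take the subgroups of \lb{13B} where $\alpha^4\equiv1$, respectively $\alpha^3\equiv1\pmod{13}$.
\item For $(2,14)$, take the subgroup of \lb{7B} where $\left(\frac\alpha7\right)=1$ and $g\bmod2=\phi(\alpha)$, for a fixed surjection $\phi:\F_7^\times\to\mathfrak A_3$. Its signature is $(48,6,0,6)$.
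\item For $(4,28)$, take the subgroup of \lb{7B} where $\left(\frac\alpha7\right)=1$ and $g_2\in S_2'\cdot\diag(1,\Z_2^\times)$. Its curve is geometrically a cyclic quartic cover of $X_0(7)$, branched only at the two cusps.
\item For $(3,15)$, take the kernel of $\chi_{-3}\,\varepsilon\cdot\left(\frac\alpha5\right)$ in $\lb{3Nn}\times\lb{5B}$, where \lb{3Nn} is chosen to contain $\diag(1,-1)$. This double cover has two branch points, as noted after \eqref{fifteen}.
\end{itemize}
The remaining pairs have $a=b$, and any abundant group of level $a$ and index $i$ contains $H$. Take \lb{7Nn}, \lb{7Ns}, \lb{9Nn}, \lb{11Nn}, $\lb{3Nn}\times\lb{5Ns}$, $\lb{3Nn}\times\lb{7Nn}$, and the three kernels of Lemma \ref{equations}.

\smallskip
\emph{Table \ref{t2}.} Let $D$ be as in the definition of admissibility, so that $\chi_D$ is trivial on $H$. For the first two rows take $\ker(\varepsilon\chi_D)$ in \lb{7Nn} and in \lb{7Ns}. For the third, take the subgroup of \lb{13B} where $\alpha^3\equiv1\pmod{13}$ and $\sgn=\chi_D$. Its curve is a double cover of a rational curve, branched at its four cusps, one of which is rational. So it is an elliptic curve, and it maps onto $Dy^2=x(x^2+6x+13)$.

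Next let $ab=M\in\{20,24,32,36\}$, and let $q=5,12,8,3$ respectively. Put $W=W(a,b,q)$ and $W^+=W(a,b/2,q)$. The curve $X_{W^+}$ has genus $0$. The curve $X_W$ is geometrically $X_1(2,10)$, $X_1(2,12)$, $X_1(4,8)$ or $X(6)$, of genus $1$, and it is isogenous to $X_0(M)$ over $\Q$. The double cover $X_W\to X_{W^+}$ is ramified at the rational cusp described above, which we take as origin. Let $\psi$ be the character of $W^+$ with kernel $W$. Then $G=\ker(\psi\chi_D)$ contains $H$ and has index $i$. Its curve is the twist of $X_W$ by $D$, so $G$ is abundant.

For the pairs $(2,24)$, $(2,32)$, $(4,16)$, let $(a',b',q,\kappa)$ be $(1,24,12,6)$, $(1,32,8,4)$, $(2,16,8,2)$ respectively. Define $\widetilde W$ by
$$
a'\mid\beta,\qquad\gamma\equiv\kappa(\det g-1)\pmod{b'},\qquad\alpha\equiv1\pmod q.
$$
This is a group, because both sides of the middle congruence satisfy the cocycle rule $\xi(gg')=\xi(g)+\det(g)\xi(g')$ mod $b'$. Since
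$$
L^{-\kappa}\begin{pmatrix}1&\beta\\0&x\end{pmatrix}L^\kappa=\begin{pmatrix}1+\kappa\beta&\beta\\ \kappa(x-1)-\kappa^2\beta&x-\kappa\beta\end{pmatrix},
$$
it contains $L^{-\kappa}HL^\kappa$. It meets $S$ in the same group as $W=W(a',b',q)$, and $X_{\widetilde W}$ is the twist of $X_W$ by the cocycle $x\mapsto(L^{2\kappa})^{(x-1)/2}$.

The matrix $L^{2\kappa}$ induces an automorphism of the elliptic curve $X_W$, of order $2$ in the first case and of order $4$ in the other two. So the cocycle is the Kummer class of $-1$ in $\Q^\times/\Q^{\times2}$ or in $\Q^\times/\Q^{\times4}$. In the first case $X_{\widetilde W}$ is thus isogenous to $y^2=(x+1)(x^2-4)$. In the other two $X_W$ is $y^2=x^3-x$ or $y^2=x^3+4x$, so $X_{\widetilde W}$ is isogenous to $y^2=x^3+x$. Now twist by $D$ as before, using the group obtained by replacing $b'$ with $b'/2$, and conjugate by $L^\kappa$.

\smallskip
\emph{Minimality.} The groups of genus $1$ constructed above have $\mu\in\{42,45,54,55,56,63,72,96\}$. A proper abundant subgroup of $\pm G$ containing $-1$ would have index at least $2\mu$. For $\mu\ge55$ this contradicts Lemma \ref{bounds}. For $\mu=42$ and $\mu=54$ it contradicts case (1) in the proof of Theorem \ref{upper}, where we found that the index is at most $63$. For $\mu=45$ the curve has level $15$ and $e_2=9$, so an unramified cover would contradict Lemma \ref{bounds} with $p=2$.
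\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cong}}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2).

Assume (2). For each curve, choose a basis of $E[n]$ in which the given subgroup is $T$. Infinitely many of the $j$-invariants give the same mod $n$ image. Its inverse image $G$ in $\GL_2(\Zh)$ is abundant, and $[G:G\cap H]=[\Q(T):\Q]$ divides $d$. By \eqref{degree}, $\delta(m,n)$ divides $ud$. Now (3) follows from Theorem \ref{upper}.

Assume (3), and let $G$ be given by Theorem \ref{exist}. Choose $N\ge3$ divisible by $n$ and by the order of every group in $\Phi(d)$. Consider the proper subgroups of $\pm G$ that contain $-1$, have full determinant, and have level dividing $N$. There are finitely many. Infinitely many points of $X_G(\Q)$ lift to a rational point of none of their curves. In genus $0$ this is Hilbert's irreducibility theorem, and in genus $1$ it holds because none of these subgroups is abundant.

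Such a point, if it is not a cusp and has $j\ne0,1728$, gives a curve $E/\Q$ whose mod $N$ image generates $\pm G(N)$ together with $-1$. After a quadratic twist the image is exactly $G(N)$. Let $K_0\subseteq\Q(E[N])$ be the fixed field of $H(N)$. Its degree is $d_0=\delta(m,n)/i$, which divides $d$. Choose a field $F$ of degree $d/d_0$ that is linearly disjoint from $\Q(E[N])$, and put $K=K_0F$. Then $[K:\Q]=d$, and the mod $N$ image over $K$ is $H(N)$. By the choice of $N$,
$$
E(K)_{\tors}=E[N]^{H}=T\simeq\cC_m\times\cC_n.
$$
This proves (1). The last assertion follows because $\Phi(d)$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cong}]
We have $\delta(p,32p)=768\,|\GL_2(\F_p)|=192\,d$. So the group lies in $\Phi_\Q^\infty(d)$ if and only if $192$ is admissible for $(p,32p)$. The only pair that can apply is $(1,32)$, with $D=1$ or $D=(-1)^{(p-1)/2}p$. The curve $Dy^2=x^3-x$ has positive rank exactly when $|D|$ is a congruent number, and $1$ is not congruent.
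\end{proof}

\section{Examples}

By Theorem \ref{main} the set $\Phi_\Q^\infty(d)$ is closed under taking subgroups, so it is enough to list its maximal elements. To find them, one runs through the rows of the tables and solves $\delta(m,n)\mid id$, using that $\delta$ is a product of local factors.

\begin{example}
Let $d=24$. In Table \ref{t2}, the condition $\delta(m,n)\mid24i$ leaves only twists of conductor $20$, $24$, $32$, $36$, $48$, $64$, $72$ or $144$, and these have rank $0$ \cite{Cremona}. From Table \ref{t1} we find that $\Phi_\Q^\infty(24)$ consists of the subgroups of
\begin{gather*}
\cC_{32},\quad\cC_{35},\quad\cC_{39},\quad\cC_{45},\quad\cC_{60},\qquad\cC_2\times\cC_n\ \ (n=16,24,26,28,36,40,42),\\
\cC_3\times\cC_9,\quad\cC_3\times\cC_{24},\quad\cC_4\times\cC_8,\quad\cC_4\times\cC_{12},\quad\cC_6\times\cC_{12},\quad\cC_{10}\times\cC_{10}.
\end{gather*}
\end{example}

\begin{example}
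Let $d=4$. Since $4\mid24$, Table \ref{t2} again contributes nothing. The maximal groups are
\begin{gather*}
\cC_7,\quad\cC_9,\quad\cC_{13},\quad\cC_{20},\quad\cC_{24},\qquad\cC_2\times\cC_n\ \ (n=10,12,16),\\
\cC_4\times\cC_8,\quad\cC_5\times\cC_5,\quad\cC_6\times\cC_6,
\end{gather*}
in agreement with \cite[Theorem 1]{GJLR}. For $\cC_{15}$ we have $\delta(1,15)=192$, and the admissible integers are $1$, $8$ and $24$. So $\cC_{15}$ occurs infinitely often exactly in the degrees divisible by $8$.
\end{example}

\begin{example}
The number $5$ is congruent, so $\cC_5\times\cC_{160}\in\Phi_\Q^\infty(1920)$. The number $11$ is not congruent, so every integer admissible for $(11,352)$ divides $96$ or $55$. Hence $\cC_{11}\times\cC_{352}\in\Phi_\Q^\infty(d)$ if and only if $d$ is divisible by $105600$ or by $184320$.
\end{example}

\end{document}
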